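\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
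\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Limits of smooth solutions to the Wick ordered NLW]
{Arbitrary limits of smooth solutions to the two-dimensional
Wick ordered wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing Wick ordered nonlinear wave equation (NLW) of
odd degree $k\ge3$ on $\T^2$, started from the Gaussian free field. For
$k=3$, Oh, Okamoto, and Tzvetkov showed that mollification of the data
selects the canonical solution, while a perturbation that is small in
$H^s\times H^{s-1}$, $s<0$, can make the smooth solutions diverge.
We prove three results.
(i)~Every path is a limit. There is one deterministic sequence of
perturbations, vanishing in $H^s\times H^{s-1}$ for all
$s<\frac{k-2}{2(k-1)}$, for which the nonlinear parts of the solutions are
almost surely dense among all paths of regularity $s$ issued from zero.
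(ii)~For $k=3$ the threshold $\frac14$ is exact: for $s\ge\frac14$ the
canonical solution is the only possible limit.
(iii)~Almost sure norm inflation holds in the whole range not covered by
the local theory, namely $s\le\frac14$ for $k=3$ and $s<1-\frac2{k-1}$ for
$k\ge5$.

The main step is deterministic: smooth solutions of the unrenormalized NLW
are dense in $C([0,T];H^s(\T^2))$ for $s<\frac{k-2}{2(k-1)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Wick ordered equation}

Let $k\ge3$ be an odd integer and $\T^2=(\R/2\pi\Z)^2$. Our subject is the
following problem for a real-valued function $u$:
\begin{equation}\label{WNLW}
\dt^2u+(1-\Delta)u+\wick{u^k}=0,\qquad \vec u(0)=\vec u_0^{\,\omega}.
\end{equation}
Here $\vec u=(u,\dt u)$, and the data are given by the Gaussian free field
\[
\vec u_0^{\,\omega}=\bigg(\sum_{n\in\Z^2}\frac{g_{0,n}(\omega)}{\jb n}
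e^{in\cdot x},\ \sum_{n\in\Z^2}g_{1,n}(\omega)e^{in\cdot x}\bigg),
\]
where the $g_{j,n}$ are standard complex Gaussians, independent apart from
the relation $g_{j,-n}=\overline{g_{j,n}}$. For an interval $I$ we put
\[
\HH^s=H^s(\T^2)\times H^{s-1}(\T^2),\qquad
X^s(I)=C(I;H^s)\cap C^1(I;H^{s-1}).
\]
We write $X^s_T=X^s([0,T])$, and we give $X^s=X^s(\R)$ the topology of
uniform convergence on bounded intervals. Almost surely,
$\vec u_0^{\,\omega}\in\HH^s$ exactly when $s<0$.

Let $S(t)(f,g)=\cos(t\jb\nabla)f+\jb\nabla^{-1}\sin(t\jb\nabla)g$ and
$z=S(t)\vec u_0^{\,\omega}$. Fix
$\rho\in C_c^\infty((-\frac12,\frac12)^2)$ with integral one. For
$0<\dl\le1$ set $\rho_\dl=\dl^{-2}\rho(\cdot/\dl)$ and
\[
z_\dl=\rho_\dl*z,\qquad \sigma_\dl=\E[z_\dl(t,x)^2],\qquad
\wick{z_\dl^\ell}=H_\ell(z_\dl;\sigma_\dl),
\]
where $H_\ell(\,\cdot\,;\sigma)$ is the Hermite polynomial with variance
$\sigma$. As $\dl\to0$, $\wick{z_\dl^\ell}$ converges in probability in
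$C([-T,T];W^{-\eps,\infty})$, for all $T,\eps>0$, to the Wick power
$\wick{z^\ell}$; see \cite[Proposition 4.2]{OOT}. Equation \eqref{WNLW}
means that $u=z+v$, where
\begin{equation}\label{veq}
\dt^2v+(1-\Delta)v+\sum_{\ell=0}^k\binom k\ell\wick{z^\ell}\,v^{k-\ell}=0,
\qquad \vec v(0)=0.
\end{equation}
Oh and Thomann \cite{OTh} proved that \eqref{veq} almost surely has a
global solution $v\in\bigcap_{\eps>0}X^{1-\eps}$. We call $u=z+v$ the
canonical solution.

Our aim is to determine what smooth solutions can converge to when their
data converge to $\vec u_0^{\,\omega}$.

\subsection{Smooth approximations of the data}

\begin{definition}
An \emph{$\HH^s$-regularization} is a deterministic sequence
$(\dl_j,\vec\phi_j)$, with $\dl_j\in(0,1]$ and
$\vec\phi_j\in C^\infty(\T^2)^2$, such that $\dl_j\to0$ and
$\|\vec\phi_j\|_{\HH^s}\to0$. We associate with it the global smooth
solutions $u_j$ of
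\begin{equation}\label{uj}
\dt^2u_j+(1-\Delta)u_j+H_k(u_j;\sigma_{\dl_j})=0,\qquad
\vec u_j(0)=\rho_{\dl_j}*\vec u_0^{\,\omega}+\vec\phi_j,
\end{equation}
and their nonlinear parts $v_j=u_j-z_{\dl_j}$.
\end{definition}

Since $\vec\phi_j$ is not random, $\sigma_{\dl_j}$ is the variance of
$S(t)\vec u_j(0)$. Thus \eqref{uj} is the renormalized problem of
\cite[Definition 1.3]{OOT}.

Oh, Okamoto, and Tzvetkov \cite[Theorems 1.6 and 1.7]{OOT} studied
\eqref{uj} for $k=3$. They showed that $u_j$ converges in probability to the
canonical solution if $\vec\phi_j=0$. For each $s<0$ they also found
perturbations, depending on $\omega$ and vanishing in $\HH^s$, for which
$\|v_j\|_{L^\infty([-T,T];H^s)}\to\infty$ for all $T>0$. They expected this
to extend to $k\ge5$. More recently, again for $k=3$ and $s<0$, Heydecker
\cite{Hey} constructed vanishing perturbations whose effect in the limit is
to replace the mass $1$ by $1+m$, for any $m>0$. Such shifts are familiar
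from support theorems for singular stochastic PDEs \cite{CF,HS}.

\subsection{Arbitrary limits and unique limits}

Set
\[
s_k=\frac{k-2}{2(k-1)},\qquad\text{so that}\quad
s_3=\tfrac14,\quad s_5=\tfrac38,\quad s_7=\tfrac5{12},\ \dots
\]
Our main result says that below $s_k$ the equation places no restriction on
the limit.

\begin{theorem}\label{THM:flex}
Let $k\ge3$ be odd. There is a sequence $(\dl_j,\vec\phi_j)$, which is an
$\HH^s$-regularization for every $s<s_k$, such that the following hold
almost surely.
\begin{itemize}
\item[(i)] For $s<s_k$, every $V\in X^s$ with $\vec V(0)=0$ is the limit in
$X^s$ of a subsequence of $\{v_j\}$.
\item[(ii)] For $s<0$, every $U\in X^s$ with
$\vec U(0)=\vec u_0^{\,\omega}$ is the limit in $X^s$ of a subsequence of
$\{u_j\}$.
\end{itemize}
\end{theorem}

For the cubic equation the range $s<\frac14$ cannot be enlarged, not even by
its endpoint.

\begin{theorem}\label{THM:rigid}
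Let $k=3$. On an event of probability one, the following holds for every
$\HH^{1/4}$-regularization and every $T>0$. If $\{v_j\}$ is bounded in
$X^{1/4}([-T,T])$, then $v_j$ converges to the solution $v$ of \eqref{veq}
in $X^s([-T,T])$ for all $s<\frac14$. In particular, for $s\ge\frac14$, the
only possible limit in $X^s$ of a subsequence of $\{v_j\}$ is $v$.
\end{theorem}

Our third result extends \cite[Theorem 1.7]{OOT} to all odd $k$ and to the
optimal range of $s$, with perturbations that do not depend on $\omega$.

\begin{theorem}\label{THM:NI}
Let $k\ge3$ be odd, and suppose that
\begin{equation}\label{range}
s\le\frac14\quad\text{if }k=3,\qquad\qquad
s<1-\frac2{k-1}\quad\text{if }k\ge5.
\end{equation}
Then there is an $\HH^s$-regularization such that, almost surely,
\[
\lim_{j\to\infty}\|v_j\|_{C([0,T];H^s)}=\infty\qquad\text{for every }T>0.
\]
If $s<s_k$, we can arrange that the spatial means satisfy
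$\sup_{0\le t\le T}|\ft v_j(t,0)|\to\infty$, so that every Sobolev norm
diverges.
\end{theorem}

The range \eqref{range} is optimal. Indeed, the pathwise fixed point argument
of \cite{GKO} gives local well-posedness in $\HH^s$ of the equation in
\eqref{veq} for all $s<1$ outside \eqref{range}. Note also that, by
Theorem~\ref{THM:NI}, the boundedness assumed in Theorem~\ref{THM:rigid} is
not automatic.

\subsection{Density of smooth solutions to the deterministic NLW}

For fixed $j$, \eqref{uj} has the form
\begin{equation}\label{NLW}
\Box u+P(u)=0,\qquad \Box=\dt^2-\Delta.
\end{equation}
Here and below, $P$ is a real monic polynomial of odd degree $k\ge3$.
Theorems \ref{THM:flex} and \ref{THM:NI} reduce to the following two
statements about \eqref{NLW}.

\begin{theorem}\label{THM:dense}
Let $s<s_k$ and let $I$ be a compact interval. Then the smooth solutions of
\eqref{NLW} on $I\times\T^2$ are dense in $X^s(I)$.
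\end{theorem}

\begin{proposition}\label{PROP:NI}
Assume \eqref{range}. Let $\K$ be a bounded subset of $C^\infty(\T^2)^2$ and
let $\eps>0$. There is a smooth $\vec\phi$ with
$\|\vec\phi\|_{\HH^s}<\eps$ such that, for every $\vec u_0\in\K$, the
solution of \eqref{NLW} with data $\vec u_0+\vec\phi$ satisfies
$\|u\|_{C([0,\eps];H^s)}>\eps^{-1}$. If $s<s_k$, we can arrange that
$\sup_{0\le t\le\eps}|\ft u(t,0)|>\eps^{-1}$.
\end{proposition}

For pure powers, norm inflation at general data was proved for $s<0$ in
\cite{OOT} when $k=3$, and by Forlano and Okamoto \cite{FO} for all $k$.
For $0<s<1-\frac2{k-1}$ it comes from the ODE method of Christ, Colliander,
and Tao \cite{CCT}, as developed in \cite{BT,Xia}, and we only adapt that
method in Subsection~\ref{SUB:ODE}. This range is empty for $k=3$. In that
case \cite{CCT} reaches $s<\frac16$ at zero data through one-dimensional
solutions, while the examples of Lindblad and Sogge \cite{LS} for
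$s<\frac14$ need the focusing sign.

Let us outline the proof of Theorem~\ref{THM:dense}. Any smooth function
solves \eqref{NLW} with some force. We remove this force one plane wave $f$
at a time, by adding a small free wave $h$ such that $h^k$ is weakly close
to $f$. If $h$ has frequency $N$ and amplitude $a$, it should be concentrated
on a set of measure $a^{-k}$, and then $\|h\|_{H^s}\sim N^sa^{1-k/2}$. The
nonlinearity hardly affects the propagation of $h$ if $a^{k-1}\ll N$. These
two relations lead to $s<s_k$.

There are two difficulties. First, $h$ is fixed by its data, whereas $f$ has
an arbitrary time frequency. We obtain this frequency by detuning three
nearly parallel waves. Second, $h$ is large in the norms of the usual local
theory. We use instead norms adapted to the null direction along which $h$
travels.

\subsection{Remarks and comments}

(i) The shape of $h$ is borrowed from the intermittent jets of convex
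integration \cite{BV,BCV}. Cancelling a force by high-frequency interactions
also underlies the constructions of rough weak solutions to dispersive and
wave equations in \cite{Ch,GMPR,QZ}, and it is related to backreaction in
general relativity \cite{HL}. In Theorem~\ref{THM:dense} all solutions are
classical, and only their initial data are modified.

\smallskip\noindent
(ii) Two questions remain open. For $k\ge5$, we do not know whether
Theorem~\ref{THM:flex} extends to some $s\in[s_k,1-\frac2{k-1})$. For $k=3$,
we do not know whether every $\HH^{1/4}$-regularization gives $v_j\to v$ in
the sense of distributions.

\smallskip
Section~\ref{SEC:pre} contains preliminary lemmas. We prove
Theorem~\ref{THM:rigid} in Section~\ref{SEC:rigid}, Theorem~\ref{THM:dense}
in Section~\ref{SEC:dense}, and Proposition~\ref{PROP:NI} in
Section~\ref{SEC:NI}. Theorems \ref{THM:flex} and \ref{THM:NI} are deduced in
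Section~\ref{SEC:Wick}.

\section{Preliminary lemmas}\label{SEC:pre}

\subsection{Standard facts}

Implicit constants may depend on $P$, on the exponents, and on an upper bound
for $T$. Functions on $\T^2$ are identified with periodic functions on
$\R^2$.

The equation $\Box u+P(u)=F$ is globally well-posed for
$\vec u(0)\in\HH^1$ and $F\in L^1_{\rm loc}L^2$, since $H^1\subset L^p$ for
all finite $p$ and the primitive of $P$ is bounded below. The solution in
$X^1$ depends continuously on $(\vec u(0),F)$, and it is smooth if these are
smooth.

Let $\I G$ be the solution of $\Box w=G$, $\vec w(0)=0$. Poisson's formula
reads
\begin{equation}\label{Poisson}
\I G(t,x)=\frac1{2\pi}\int_0^t\int_{|\zeta|<\tau}
\frac{G(t-\tau,x-\zeta)}{\sqrt{\tau^2-|\zeta|^2}}\,d\zeta\,d\tau .
\end{equation}
By a free wave we mean a solution of $\Box h=0$. We have the energy and
Strichartz estimates
\begin{equation}\label{lin}
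\|\I G\|_{X^s_T}\les\|G\|_{L^1_TH^{s-1}},\qquad
\|h\|_{L^{12}_TL^3}\les\|\vec h(0)\|_{\HH^{1/4}}.
\end{equation}
The second follows from its counterpart on $\R^2$ \cite{KT} by finite speed
of propagation.

\subsection{Deterministic estimates}

\begin{lemma}\label{LEM:prod}
Let $\eps_0=\frac1{100}$. Then
$\|Zf_1f_2\|_{H^{-2/3}}\les
\|Z\|_{W^{-\eps_0,\infty}}\|f_1\|_{H^{1/4}}\|f_2\|_{H^{1/8}}$.
\end{lemma}

\begin{proof}
We have $H^s\subset W^{\eps_0,p}$ with $\frac1p=\frac{1-s+\eps_0}2$. For
$s=\frac14,\frac18,\frac23$, the three values of $\frac1p$ add up to a number
$\frac1q<1$. The fractional Leibniz rule gives
$\|f_1f_2f_3\|_{W^{\eps_0,q}}\les
\|f_1\|_{H^{1/4}}\|f_2\|_{H^{1/8}}\|f_3\|_{H^{2/3}}$, and we conclude by
duality.
\end{proof}

The next lemma is the key to both of our results at $s=\frac14$.

\begin{lemma}\label{LEM:crit}
Let $G\in C([0,T];L^1)$ and $w=\I G$. For $0\le t\le T$,
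\[
\|w(t)\|_{L^3}^3+\|w(t)\|_{H^{1/8}}^3\les
\|w(t)\|_{H^{1/4}}^2\int_0^t\frac{\|G(t')\|_{L^1}}{(t-t')^{1/2}}\,dt'.
\]
\end{lemma}

\begin{proof}
For dyadic $L\ge1$, let $\PP_{\le L}$ be a smooth frequency projection whose
symbol equals $1$ for $|n|\le L$. Put
$b(g)=\sup_LL^{-1/2}\|\PP_{\le L}g\|_{L^\infty}$. We use the refined Sobolev
inequality of \cite{GMO}:
\begin{equation}\label{GMO}
\|g\|_{L^3}^3\les b(g)\|g\|_{H^{1/4}}^2.
\end{equation}
To verify it on $\T^2$, normalize $b(g)=1$. For $a\ge2$, let $L$ be the
largest dyadic number with $L\le a^2/4$. Then $|g|>a$ implies
$|g-\PP_{\le L}g|>a/2$. By Chebyshev's inequality,
\[
\int_0^\infty a^2|\{|g|>a\}|\,da\les\|g\|_{L^2}^2+
\int_2^\infty\sum_{|n|>a^2/8}|\ft g(n)|^2\,da\les\|g\|_{H^{1/4}}^2.
\]

For fixed $\tau$, the kernel in \eqref{Poisson} is at most
$\tau^{-1/2}(\tau-|\zeta|)^{-1/2}$. In polar coordinates, we see that its
integral over any disc of radius $r\le1$ is $\les\tau^{-1/2}r^{3/2}$. The
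same holds for its periodization. The kernel of $\PP_{\le L}$ is
$O(L^2\jb{L|x|}^{-10})$ on $\T^2$. Covering $\T^2$ by discs of radius
$L^{-1}$, we obtain
\[
b(w(t))\les\int_0^t(t-t')^{-1/2}\|G(t')\|_{L^1}\,dt'.
\]
With \eqref{GMO}, this bounds the first term. For the second, use
$\|w\|_{H^{1/8}}^3\le\|w\|_{H^{1/4}}^2\|w\|_{H^{-1/8}}$, the energy estimate,
and $L^1\subset H^{-9/8}$.
\end{proof}

\subsection{Almost sure convergence of the Wick powers}

\begin{lemma}\label{LEM:Wick}
Almost surely, $\wick{z_\dl^\ell}\to\wick{z^\ell}$ in
$L^2([-T,T];W^{-\eps,\infty})$ as $\dl\to0$, for all $\ell\in\N$ and all
$T,\eps>0$.
\end{lemma}

\begin{proof}
It suffices to fix $\ell$, $T$, and $\eps<1$. Put
$m_\dl=\prod_{i=1}^\ell\ft\rho(\dl n_i)$, so that
$|m_\dl-m_{\dl'}|^2\les(|\dl-\dl'|\max_i|n_i|)^{\eps/2}$. By Wick's theorem,
\[
\E\big|\jb\nabla^{-\frac\eps2}(\wick{z_\dl^\ell}-\wick{z_{\dl'}^\ell})(t,x)\big|^2
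=\ell!\sum_{n_1,\dots,n_\ell}
\frac{|m_\dl-m_{\dl'}|^2}{\jb{n_1+\dots+n_\ell}^{\eps}\prod_i\jb{n_i}^2}
\les|\dl-\dl'|^{\frac\eps2}.
\]
Indeed, the terms with $\max_i\jb{n_i}\sim L$ contribute
$O(|\dl-\dl'|^{\eps/2}L^{-\eps/2}\log^{\ell-1}(2L))$. Gaussian
hypercontractivity and Sobolev's embedding give, for large $p$,
\[
\E\|\wick{z_\dl^\ell}-\wick{z_{\dl'}^\ell}\|_{L^2([-T,T];W^{-\eps,\infty})}^p
\les_p|\dl-\dl'|^{p\eps/4}.
\]
The map $\dl\mapsto\wick{z_\dl^\ell}$ is continuous on $(0,1]$. By
Kolmogorov's criterion it is almost surely uniformly continuous, so it has a
limit at $\dl=0$. This limit agrees with the limit in probability.
\end{proof}

\section{Unique limit for the cubic equation at regularity
\texorpdfstring{$\frac14$}{1/4}}\label{SEC:rigid}

\begin{proof}[Proof of Theorem~\ref{THM:rigid}]
Fix $\omega$ such that $v$ exists globally and Lemma~\ref{LEM:Wick} holds. We
treat $[0,T]$; negative times are handled in the same way. Constants may
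depend on $\omega$ and on $\sup_j\|v_j\|_{X_T^{1/4}}$.

The function $v_j$ solves the equation in \eqref{veq} with
$\wick{z_{\dl_j}^\ell}$ in place of $\wick{z^\ell}$, and with data
$\vec\phi_j$. Hence $w_j=v_j-v$ satisfies
\begin{equation}\label{wj}
w_j=h_j-\I(w_j^3)-\I R_j,
\end{equation}
where $h_j$ is the free wave with data $\vec\phi_j$ and
\begin{align*}
R_j={}&w_j+3(v+z_{\dl_j})w_j^2
+3\big(v^2+2z_{\dl_j}v+\wick{z_{\dl_j}^2}\big)w_j\\
&+\sum_{\ell=1}^3\binom3\ell
\big(\wick{z_{\dl_j}^\ell}-\wick{z^\ell}\big)v^{3-\ell}.
\end{align*}
The sequence $w_j$ is bounded in $C_TH^{1/4}$, and
$v\in C_TH^{1-\eps_0/2}\subset C_TW^{-\eps_0,\infty}$. Lemmas
\ref{LEM:prod} and \ref{LEM:Wick} therefore give
\[
\|R_j(t)\|_{H^{-2/3}}\le\beta_j(t)\|w_j(t)\|_{H^{1/8}}+e_j(t),
\]
where $\beta_j$ is bounded and $e_j\to0$ in $L^2([0,T])$. Define the
continuous function
\[
D_j(t)=\|w_j(t)\|_{L^3}^3+\|w_j(t)\|_{H^{1/8}}^3.
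\]
By the energy estimate and H\"older's inequality, uniformly in $t$,
\begin{equation}\label{Rj}
\|\I R_j(t)\|_{H^{1/3}}^3\les\|R_j\|_{L^1([0,t];H^{-2/3})}^3
\les\int_0^t\|w_j(t')\|_{H^{1/8}}^3\,dt'+o(1).
\end{equation}
In particular $\I R_j$ is bounded in $C_TH^{1/4}$. By \eqref{wj}, so is
$\I(w_j^3)$. We apply Lemma~\ref{LEM:crit} to $\I(w_j^3)$, the bound
\eqref{Rj} and $H^{1/3}\subset L^3$ to $\I R_j$, and \eqref{lin} to $h_j$.
This yields the linear inequality
\[
D_j(t)\le d_j(t)+C\int_0^t(t-t')^{-1/2}D_j(t')\,dt',
\qquad \|d_j\|_{L^1([0,T])}\to0.
\]
Multiply by $e^{-\kappa t}$ and integrate over $[0,T]$, where
$C\sqrt{\pi/\kappa}\le\frac12$. We find that $\|D_j\|_{L^1([0,T])}\to0$.
Thus $w_j^3\to0$ in $L^1_TL^1$ and $R_j\to0$ in $L^1_TH^{-2/3}$. By
\eqref{wj}, $w_j\to0$ in $X^{-1/8}_T$. Interpolation with the bound in
$X_T^{1/4}$ proves the convergence.

The last assertion follows because a subsequence of a regularization is again
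a regularization.
\end{proof}

\section{Density of smooth solutions}\label{SEC:dense}

In this section we prove Theorem~\ref{THM:dense}. We fix $T>0$ and an
exponent
\begin{equation}\label{theta}
0<\theta<\frac2{k-1}.
\end{equation}

\subsection{Linear estimates along a null direction}

For a function $g$ on $\T$, define the Morrey norm
\[
\|g\|_M=\sup_{0<|J|\le1}|J|^{\theta-1}\int_J|g|,
\]
where $J$ ranges over intervals. Then
$\|g\|_{L^1}\les\|g\|_M\le\|g\|_{L^\infty}$. For
$G\in C([0,T]\times\T^2)$, set
\[
G^*(y,x_2)=\sup_{0\le t\le T}|G(t,y+t,x_2)|,\qquad (y,x_2)\in\T^2,
\]
and
\[
\|G\|_\NN=\|G^*\|_{L^1_yM_{x_2}},\qquad
\|G\|_\A=\|G^*\|_{L^\infty_yM_{x_2}},\qquad
\|G\|_\B=\|G^*\|_{L^{k-1}_yL^\infty_{x_2}}.
\]
H\"older's inequality gives
\begin{equation}\label{holder}
\|G\|_{L^\infty_TL^1}\les\|G\|_\NN\les\|G\|_\B,\qquad
\|G_1G_2^{k-1}\|_\NN\le\|G_1\|_\A\|G_2\|_\B^{k-1}.
\end{equation}

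\begin{lemma}\label{LEM:null}
Let $s<\frac12-\frac\theta4$.
\begin{itemize}
\item[(i)] $\|\I G\|_\A+\|\I G\|_\B\les\|G\|_\NN$.
\item[(ii)] $\|\I G\|_{X^s_T}\les\|G\|_\NN$.
\item[(iii)] Suppose that $\{G_j\}$ is bounded in $\NN$ and that
$\sup_t|\ft G_j(t,n)|\to0$ for each $n\in\Z^2$. Then $\I G_j\to0$ in $\B$ and
in $X^s_T$.
\item[(iv)] For $m\ge0$, the operator $\I^m$ has norm at most $T^{2m}/(2m)!$
on $\A$ and on $\B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In \eqref{Poisson}, put $x_1=y+t$ and $p=\tau-\zeta_1\in(0,2T)$. Then
\begin{equation}\label{shift}
|G(t-\tau,x-\zeta)|\le G^*(y+p,x_2-\zeta_2),
\end{equation}
and $Q:=\tau^2-|\zeta|^2=p(2\tau-p)-\zeta_2^2$. On the domain of integration,
$0<Q\le2Tp$ and $\zeta_2^2\le2Tp$. For $0<\kappa\le\infty$, let $\I_\kappa$
be the operator obtained by restricting the integral to $Q\le\kappa^2$. For
fixed $(p,\zeta_2)$ we have $dQ=2p\,d\tau$. Integrating in $\tau$ first, we
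get
\begin{equation}\label{kernel}
(\I_\kappa|G|)^*(y,x_2)\les\int_0^{2T}\frac{\min(\kappa,p^{1/2})}{p}
\int_{\zeta_2^2\le2Tp}G^*(y+p,x_2-\zeta_2)\,d\zeta_2\,dp.
\end{equation}
Taking the $M$-norm in $x_2$, with $\kappa=\infty$, gives the bound in $\A$.
Next, the inner integral in \eqref{kernel} is
$\les p^{(1-\theta)/2}\|G^*(y+p,\cdot)\|_M$. Young's inequality in $y$ yields
\begin{equation}\label{near}
\|\I_\kappa|G|\|_\B\les c(\kappa)\|G\|_\NN,\qquad
c(\kappa)=\big\|\min(\kappa p^{-\frac12},1)\,p^{-\frac\theta2}\big\|_{L^{k-1}_p((0,2T))}.
\end{equation}
By \eqref{theta}, $c(\infty)<\infty$, which proves (i). By dominated
convergence, we also have $c(\kappa)\to0$ as $\kappa\to0$.

\smallskip
(ii) Let $w=\I G$ and $t_0\in[0,T]$. For every smooth free wave $\varphi$,
\[
\int_{\T^2}(\varphi\,\dt w-w\,\dt\varphi)(t_0)\,dx
=\int_0^{t_0}\!\!\int_{\T^2}G\varphi\,dx\,dt.
\]
Since $1-s>\frac12+\frac\theta4$, duality and a dyadic decomposition reduce
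(ii) to the bound
\begin{equation}\label{dual}
\int_0^T\!\!\int_{\T^2}|G\varphi|\,dx\,dt\les
L^{\frac12+\frac\theta4}\|G\|_\NN
\end{equation}
for free waves with frequencies $|n|\le L$ and
$\|\vec\varphi(t_0)\|_{\HH^0}\le1$, where $L\ge1$.

Fix $y$ and let $\psi(t,x_2)=\varphi(t,y+t,x_2)$. We claim that
\begin{equation}\label{trace}
\|\psi\|_{L^2([0,T]\times\T)}^2\les L,\qquad
\|\partial_2\psi\|_{L^2([0,T]\times\T)}^2\les L^2.
\end{equation}
The first bound is Bernstein's inequality in $x_1$. For the second, apply the
energy identity on the region $y+t\le x_1\le y+2T-t$ in
$[0,T]\times\R\times\T$. The flux densities through its two sides are
$\frac12((\dt\varphi\pm\partial_1\varphi)^2+(\partial_2\varphi)^2)$, and the
initial energy is $O(L^2)$.

Now divide $\T$ into intervals $J$ of a common length $r\le1$ with
$r\sim L^{-1/2}$. On each of them,
$\sup_J\psi^2\les r^{-1}\int_J\psi^2+r\int_J(\partial_2\psi)^2$. With
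$g=G^*(y,\cdot)$, \eqref{trace} gives
\[
\int_0^T\!\!\int_\T g\psi^2\,dx_2\,dt\les
\|g\|_M\,r^{1-\theta}(r^{-1}L+rL^2)\les\|g\|_ML^{1+\frac\theta2}.
\]
By the Cauchy--Schwarz inequality,
$\iint g|\psi|\les\|g\|_ML^{\frac12+\frac\theta4}$. Integration in $y$ proves
\eqref{dual}.

\smallskip
(iii) By \eqref{holder}, $G_j$ is bounded in $L^\infty_TL^1$. Hence
$\int G_j(t)\chi\,dx\to0$, uniformly in $t$ and uniformly for $\chi$ in a
compact subset of $C(\T^2)$. Replace the kernel $Q^{-1/2}$ in
\eqref{Poisson} by the continuous kernel $Q_+^{1/2}/\max(Q,\kappa^2)$. The
resulting operator sends $G_j$ to a sequence that tends to $0$ uniformly, and
the error is at most $\I_\kappa|G_j|$. By \eqref{near},
$\limsup_j\|\I G_j\|_\B\les c(\kappa)$, and we let $\kappa\to0$.

By (ii), $\I G_j$ is bounded in $X_T^{s'}$ for some $s'>s$. Each Fourier
coefficient of $\I G_j$ tends to $0$ in $C^1([0,T])$. Thus $\I G_j\to0$ in
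$X^s_T$.

\smallskip
(iv) The operator $\I^m$ is a convolution with a nonnegative kernel, whose
mass on $[0,T]\times\R^2$ is $(\I^m1)(T)=T^{2m}/(2m)!$. The claim follows from
\eqref{shift} and Minkowski's inequality.
\end{proof}

\subsection{Free waves with a prescribed \texorpdfstring{$k$}{k}th power}

A \emph{plane wave} is a function
\[
f(t,x)=c\cos(n\cdot x-\gamma t+\alpha),\qquad
n\in\Z^2,\quad c,\gamma,\alpha\in\R.
\]
No relation between $\gamma$ and $n$ is assumed.

\begin{lemma}\label{LEM:packet}
Let $f$ be a plane wave. There are smooth real free waves $h=h_\ld$ such
that, as $\ld\to\infty$,
\begin{itemize}
\item[(a)] $\|h\|_{X^s_T}\to0$ for $s<(1+\frac\theta2)\frac{k-2}{2k}$;
\item[(b)] $\|h\|_\B\to0$ and $\|h^k\|_\NN\les1$;
\item[(c)] each spatial Fourier coefficient of $h^k-f$ tends to $0$ uniformly
on $[0,T]$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1: the envelope.} For large $\ld$, set
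\[
\nu=\ld^{\frac12},\quad K_1=\lceil\log\ld\rceil,\quad
K_2=\lceil\nu^{1-\theta}\rceil,\quad N=\lceil\ld\log\ld\rceil,\quad
a^k=\frac{\ld\nu}{K_1K_2}\sim\frac{\ld^{1+\frac\theta2}}{\log\ld}.
\]
For $\Psi\in\mathcal S(\R^2)$, define
\begin{equation}\label{E}
\begin{split}
E_\Psi(x)&=\sum_{\ell\in\Z^2}
\Psi\Big(\ld\big(x_1-\tfrac{2\pi\ell_1}{K_1}\big),
\nu\big(x_2-\tfrac{2\pi\ell_2}{K_2}\big)\Big)\\
&=\frac{K_1K_2}{(2\pi)^2\ld\nu}\sum_{m\in K_1\Z\times K_2\Z}
\ft\Psi\big(\tfrac{m_1}\ld,\tfrac{m_2}\nu\big)e^{im\cdot x},
\end{split}
\end{equation}
where the second equality is the Poisson summation formula. Then
\begin{equation}\label{EW}
|E_\Psi(x)|\le\sup_{\zeta}\big(\jb\zeta^4|\Psi(\zeta)|\big)\,W_1(x_1)W_2(x_2),
\end{equation}
where $W_1(x_1)=\sum_{\ell\in\Z}\jb{\ld(x_1-2\pi\ell/K_1)}^{-2}$ and $W_2$ is
defined likewise with $(\nu,K_2)$. We have
\begin{equation}\label{W}
W_1,W_2\les1,\qquad \|W_1\|_{L^1}\les\frac{K_1}\ld,\qquad
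\|W_2\|_M\les\frac{K_2}\nu.
\end{equation}
The last bound follows from $\int_JW_2\les\min(|J|,(1+K_2|J|)/\nu)$ and
$K_2/\nu\sim\nu^{-\theta}$.

Since $k$ is odd, we can fix a real $\Phi\in\mathcal S(\R^2)$, with $\ft\Phi$
supported in the unit disc, such that
\[
c_k(2\pi)^{-2}\int_{\R^2}\Phi^k=c,\qquad c_k=2^{1-k}k(k-1).
\]
After rescaling by $(\ld,\nu)$, the period cell $\mathcal C$ of $E_\Phi$
centred at $0$ exhausts $\R^2$. The terms $\ell\ne0$ in \eqref{E} have a
bounded sum, whose $L^1(\mathcal C)$-norm is at most
$\int_{\R^2\setminus\mathcal C}|\Phi|\to0$. Hence
\begin{equation}\label{mean}
c_k\,a^k\,(2\pi)^{-2}\int_{\T^2}E_\Phi^k\,dx\longrightarrow c.
\end{equation}

\smallskip\noindent
\textbf{Step 2: the phases.} Replacing $(n,\gamma,\alpha)$ by its negative if
necessary, we assume $\gamma\ge n_1$. Choose $\beta\ge0$ with
\[
\gamma=n_1+\frac{\beta^2}2\Big(\frac1{k^2}-\frac1{k^2+k-2}\Big),
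\]
and define three points of $\Z^2$ by
\[
\xi^1=(N,0),\qquad \xi^2=\big(k^2N,\lfloor\beta\sqrt N\rfloor\big),\qquad
\xi^3=(k-2)\xi^1+\xi^2-n.
\]
Let $\psi_j=\xi^j\cdot x-|\xi^j|t+\alpha_j$, with $\alpha_1=\alpha_3=0$ and
$\alpha_2=\alpha$. For $\xi\in\R^2$ with $\xi_1>0$,
\begin{equation}\label{disp}
|\xi|-\xi_1=\Gamma\Big(\frac{\xi_1}N,\frac{\xi_2}{\sqrt N},\frac1N\Big),\qquad
\Gamma(p,q,r)=\frac{q^2}{p+\sqrt{p^2+rq^2}},
\end{equation}
and $\Gamma$ is smooth for $p>0$, $r\ge0$. Since
$\Gamma(p,q,0)=q^2/(2p)$, we obtain
\begin{equation}\label{res}
(k-2)\psi_1+\psi_2-\psi_3=n\cdot x-\gamma_Nt+\alpha,\qquad\gamma_N\to\gamma.
\end{equation}

\smallskip\noindent
\textbf{Step 3: proof of (a) and (b).} Define the free wave
\[
h=a\operatorname{Re}\sum_{j=1}^3e^{i\alpha_j}e^{-it|\nabla|}
\big(e^{i\xi^j\cdot x}E_\Phi\big).
\]
By \eqref{E},
\[
h=a\operatorname{Re}\sum_{j=1}^3e^{i\psi_j}E_{\Phi_{j,t}}(x_1-t,x_2),\qquad
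\ft{\Phi_{j,t}}=e^{-it\Omega_j}\ft\Phi,
\]
where $\Omega_j(\zeta)=|\xi^j+(\ld\zeta_1,\nu\zeta_2)|-|\xi^j|-\ld\zeta_1$.
Since $\ld/N\to0$ and $\nu/\sqrt N\to0$, \eqref{disp} shows that $\Omega_j$
and all its derivatives tend to $0$ uniformly on the unit disc. Thus
$\Phi_{j,t}\to\Phi$ in $\mathcal S$, uniformly in $t\in[0,T]$. Let
\[
\wt h=aE_\Phi(x_1-t,x_2)(\cos\psi_1+\cos\psi_2+\cos\psi_3).
\]
Then \eqref{EW} gives
\begin{equation}\label{hW}
|h|+|\wt h|\les aW_1(x_1-t)W_2(x_2),\qquad
|h-\wt h|\le o(1)\,aW_1(x_1-t)W_2(x_2).
\end{equation}
By \eqref{W} and \eqref{theta},
\[
\|h^k\|_\NN\les a^k\frac{K_1K_2}{\ld\nu}=1,\qquad
\|h\|_\B^{k-1}\les a^{k-1}\frac{K_1}\ld
\sim\ld^{\frac1k(\frac{(k-1)\theta}2-1)}(\log\ld)^{\frac1k}\to0.
\]
This is (b). All frequencies of $h$ are comparable to $N$, so
$\|h\|_{X^s_T}\les N^sa\|E_\Phi\|_{L^2}\les N^sa^{1-k/2}$. This gives (a).

\smallskip\noindent
\textbf{Step 4: proof of (c).} By \eqref{hW} and \eqref{W},
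$h^k-\wt h^k\to0$ in $L^\infty_TL^1$. It therefore suffices to treat
$\wt h^k$.

The function $(\sum_j\cos\psi_j)^k$ is a linear combination of the
exponentials $e^{i(l_1\psi_1+l_2\psi_2+l_3\psi_3)}$, where $l\in\Z^3$ and
$\sum|l_j|\le k$. As $k$ is odd, $l=0$ does not occur. The frequency in $x_1$
of such a term is $\Lambda N+O(1)$, where
\[
\Lambda=l_1+(k-2)l_3+k^2(l_2+l_3).
\]
The frequencies of $E_\Phi^k$ are $O(\ld)=o(N)$. So for large $\ld$, the terms
with $\Lambda\ne0$ do not contribute to a given Fourier coefficient of
$\wt h^k$.

Since $|l_1+(k-2)l_3|<k^2$, the equation $\Lambda=0$ forces
$l=l_2(k-2,1,-1)$, and then $l_2=\pm1$. Each of these two exponentials has
coefficient $2^{-k}k(k-1)$. By \eqref{res}, their contribution to $\wt h^k$ is
\[
c_k\,a^kE_\Phi^k(x_1-t,x_2)\cos(n\cdot x-\gamma_Nt+\alpha).
\]
The frequencies of $E_\Phi^k$ lie in $K_1\Z\times K_2\Z$, and
$K_1,K_2\to\infty$. So for large $\ld$, only the mean of $E_\Phi^k$
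contributes to a given Fourier coefficient. Now (c) follows from
\eqref{mean}.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:dense}}

\begin{proposition}\label{PROP:force}
Let $s<s_k$ and let $f$ be a plane wave. There are smooth free waves $h_\ld$,
tending to $0$ in $X^s_T$, with the following property. Given
$U\in C^\infty([0,T]\times\T^2)$, let $u_\ld$ be the solution of
\[
\Box u_\ld+P(u_\ld)=\Box U+P(U)+f,\qquad
\vec u_\ld(0)=\vec U(0)+\vec h_\ld(0).
\]
Then $\|u_\ld-U\|_{X^s_T}\to0$ as $\ld\to\infty$, uniformly for $U$ in bounded
subsets of $L^\infty([0,T]\times\T^2)$.
\end{proposition}

\begin{proof}
At $\theta=\frac2{k-1}$, both $(1+\frac\theta2)\frac{k-2}{2k}$ and
$\frac12-\frac\theta4$ equal $s_k$. We can thus choose $\theta$ in
\eqref{theta} so that both exceed $s$. Take $h=h_\ld$ from
Lemma~\ref{LEM:packet} and write $u_\ld=U+h+w$. Then $w=w_1+w_2$, where
\[
w_1=\I(f-h^k),\qquad w_2=-\I R,\qquad R=P(U+h+w)-P(U)-h^k.
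\]
Lemmas \ref{LEM:null} and \ref{LEM:packet} give
\begin{equation}\label{w1}
\|w_1\|_\A\les1,\qquad
\eta_\ld:=\|h\|_\B+\|w_1\|_\B+\|h\|_{X^s_T}+\|w_1\|_{X^s_T}\to0.
\end{equation}
These quantities do not involve $U$. The constants below depend on $U$ only
through $\|U\|_{L^\infty}$.

Since $|P(U+b)-P(U)-b^k|\les|b|+|b|^{k-1}$ for $b\in\R$, we have
\[
|R|\le C|w_2|+CR',\qquad R'=|h|+|w_1|+(1+|w|)(|h|+|w|)^{k-1}.
\]
The operator $\I$ preserves positivity, so $|w_2|\le C\I|w_2|+C\I R'$.
Iterating, we get
\[
|w_2|\le\sum_{m\ge0}C^{m+1}\I^m(\I R').
\]
For $T'\le T$, let $Y(T')=\|w_2\|_\A+\|w_2\|_\B$, with the norms taken over
$[0,T']$. By Lemma~\ref{LEM:null}\,(i) and (iv), \eqref{holder}, and
\eqref{w1},
\[
Y(T')\les\|R'\|_\NN\les\eta_\ld+(1+Y(T'))(\eta_\ld+Y(T'))^{k-1}.
\]
The function $Y$ is continuous, $Y(0)=0$, and $k-1\ge2$. For large $\ld$, a
continuity argument gives $Y(T)\les\eta_\ld$, and hence
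$\|R\|_\NN\les\eta_\ld$. By Lemma~\ref{LEM:null}\,(ii),
$\|w_2\|_{X^s_T}\les\eta_\ld$. Together with \eqref{w1}, this proves the
proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:dense}]
After a translation in time, $I=[0,T]$. For smooth $F$, let $\Sigma(F)$ be the
closure in $X_T^s$ of the set of smooth solutions to $\Box u+P(u)=F$. By
Proposition~\ref{PROP:force}, $\Sigma(F)\subset\Sigma(F+f)$ for every plane
wave $f$. By induction, $\Sigma(F)\subset\Sigma(0)$ whenever $F$ is a finite
sum of plane waves.

Let $U$ be smooth. By the Stone--Weierstrass theorem, $\Box U+P(U)$ is a
uniform limit of such sums $F_j$. The solutions of $\Box U_j+P(U_j)=F_j$ with
data $\vec U(0)$ belong to $\Sigma(0)$ and converge to $U$ in $X^1_T$. Hence
$U\in\Sigma(0)$. Since smooth functions are dense in $X^s_T$, we conclude that
$\Sigma(0)=X^s_T$.
\end{proof}

\section{Norm inflation for the deterministic NLW}\label{SEC:NI}

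We prove Proposition~\ref{PROP:NI}. The three cases below cover
\eqref{range}.

\subsection{The case \texorpdfstring{$s<s_k$}{s below s(k)}}

For large $A$, let $U$ solve $\Box U+P(U)=A^k$ with data $\vec u_0\in\K$, and
set $T=\frac12A^{-(k-1)/2}$. The free wave with data $\vec u_0$ is bounded on
$[0,1]\times\T^2$ by a constant $C_\K$. As long as $|U|\le A/2$, we have
$|P(U)|\le A^k/2$, and \eqref{Poisson} gives
\[
\tfrac14A^kt^2-C_\K\le U(t,x)\le\tfrac34A^kt^2+C_\K.
\]
Since $A^kT^2=A/4$, the bound $|U|\le A/2$ persists on $[0,T]$, and
$U(T,\cdot)\ge A/16-C_\K$. Fix $A$ so that $T<\eps$ and
$A/16-C_\K>\eps^{-1}+1$.

Now apply Proposition~\ref{PROP:force} with $f=-A^k$. The functions $u_\ld$
solve \eqref{NLW}, and for large $\ld$ we have $\ft u_\ld(T,0)>\eps^{-1}$ for
all $\vec u_0\in\K$. We take $\vec\phi=\vec h_\ld(0)$.

\subsection{The case \texorpdfstring{$k=3$, $s=\frac14$}{k=3, s=1/4}}

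We use a single wave packet, whose cube concentrates on a light ray. If the
solutions stayed bounded in $H^{1/4}$, this would produce a source on the ray.
We exclude it by a cutoff argument of the kind used for removable
singularities \cite{BrV}.

Let $\ft\Phi\in C_c^\infty(\{\zeta_1\ne0\})$ be even, nonnegative, and
positive at $(1,0)$ and $(2,0)$. Then $\Phi$ is real and $q:=\int\Phi^3>0$.
Using \eqref{E} with $K_1=K_2=1$ and $\nu=\ld^{1/2}$, set
\[
h(t,x)=\ld^{\frac12}E_{\Phi_t}(x_1-t,x_2),\qquad
\ft{\Phi_t}(\zeta)=\ft\Phi(\zeta)\exp\bigg(
\frac{-it\sgn(\zeta_1)\,\zeta_2^2}{|\zeta_1|+\sqrt{\zeta_1^2+\ld^{-1}\zeta_2^2}}\bigg).
\]
The $m$th Fourier mode of $h$ has time dependence $e^{-it\sgn(m_1)|m|}$, so
$h$ is a real free wave. For $0\le t\le1$, we have $\Phi_t=\Phi+O(t)$ in
$\mathcal S$, uniformly in $\ld\ge1$. Hence
\[
\|\vec h(t)\|_{\HH^{1/4}}+\|h(t)\|_{L^3}\les1.
\]
Replacing $\Phi$ by a small multiple, we may assume that
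$\|\vec h(0)\|_{\HH^{1/4}}<\eps$ for all $\ld$.

Suppose that $\vec\phi=\vec h(0)$ fails for every $\ld\in\N$. Then for each
$\ld$ there is $\vec u_0\in\K$ such that the solution $u$ with data
$\vec u_0+\vec h(0)$ satisfies
$\|u\|_{C([0,\eps];H^{1/4})}\le\eps^{-1}$. Let $U$ be the solution with data
$\vec u_0$. By the local theory in $\HH^2$, $U$ is bounded in
$H^2\subset L^\infty$ on a time interval that depends only on $\K$ and $P$.

We work on $[0,\tau]\times\T^2$ with $\tau$ small. Implicit constants may
depend on $\eps$, $\Phi$, and $\K$, but not on $\tau$ or $\ld$. Write
$u-U=w=h+r$. Then
\[
r=-\I G,\qquad G=P(U+w)-P(U)=w^3+O(|w|+|w|^2),
\]
and $r$ is bounded in $C_\tau H^{1/4}$. Integrating Lemma~\ref{LEM:crit} in
time, we find
\[
\|r\|_{L^3_{t,x}}^3\les\tau^{\frac12}\|G\|_{L^1_{t,x}}
\les\tau^{\frac12}\big(\tau+\|r\|_{L^3_{t,x}}^3\big).
\]
For small $\tau$, this and $\|h\|_{L^3_{t,x}}\les\tau^{1/3}$ give
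\begin{equation}\label{small}
\|r\|_{L^3_{t,x}}\les\tau^{\frac12},\qquad
\|w^3-h^3\|_{L^1_{t,x}}\les\tau^{\frac76}.
\end{equation}

Choose $\chi_0\in C_c^\infty((0,1))$ and $\chi\in C_c^\infty((-1,1))$ with
values in $[0,1]$, such that $\int\chi_0=\frac12$ and $\chi=1$ near $0$. For
$\kappa\ge1$, let $\chi_\kappa$ be the periodization in $x$ of
\[
\chi_0(t/\tau)\,\chi(\kappa^2(x_1-t))\,\chi(\kappa x_2).
\]
Its support has measure $O(\kappa^{-3})$. The terms of order $\kappa^4$ in
$\Box\chi_\kappa$ cancel, so $|\Box\chi_\kappa|\le C_\tau\kappa^2$. Thus
$\Box\chi_\kappa$ is bounded in $L^{3/2}_{t,x}$ and tends weakly to $0$ as
$\kappa\to\infty$. Along a subsequence $\ld\to\infty$, $r$ converges weakly in
$L^3_{t,x}$. Hence
\begin{equation}\label{zero}
\lim_{\kappa\to\infty}\lim_{\ld\to\infty}\iint G\chi_\kappa
=-\lim_{\kappa\to\infty}\lim_{\ld\to\infty}\iint r\,\Box\chi_\kappa=0.
\end{equation}

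On the other hand, $\int\Phi_t^3=q+O(t)$. For fixed $\kappa$, rescaling by
$(\ld,\nu)$ therefore gives
\[
\liminf_{\ld\to\infty}\iint h^3\chi_\kappa\ge\tfrac12q\tau-C\tau^2.
\]
By H\"older's inequality, $\iint(|w|+|w|^2)\chi_\kappa\to0$ as
$\kappa\to\infty$, uniformly in $\ld$. In view of \eqref{small}, the left-hand
side of \eqref{zero} is at least $\frac12q\tau-C\tau^{7/6}$. This is positive
for small $\tau$, which is a contradiction.

\subsection{The case
\texorpdfstring{$k\ge5$, $0<s<1-\frac2{k-1}$}{k at least 5}}\label{SUB:ODE}

Here we follow \cite{CCT,BT,Xia}. Let $D$ be the unit disc and
$\varphi(x)=e^{-1/(1-|x|^2)}\mathbf 1_D(x)$. Let $y(t)$ solve $y''+y^k=0$ with
data $(1,0)$. It is periodic and has mean zero. The function
\[
\Theta(t,x)=\varphi(x)\,y\big(t\varphi(x)^{\frac{k-1}2}\big)
\]
solves the same ODE with data $(\varphi(x),0)$. By the Riemann--Lebesgue lemma
in the radial variable, $\Theta(t)$ tends weakly to $0$ in $L^2(D)$ as
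$t\to\infty$, while its $L^2$-norm has a positive limit. By Rellich's theorem,
the Gagliardo seminorm $[\Theta(t)]_{H^s(D)}$ tends to infinity.

Fix $\eta,\tau>0$. For large $A$, put
\[
r=(\eta/A)^{\frac1{1-s}},\qquad \ld=A^{\frac{k-1}2},\qquad
\vec\phi=(A\varphi(\cdot/r),0).
\]
Then $\|\vec\phi\|_{\HH^s}\les\eta$, and $\ld r\to\infty$ as $A\to\infty$
because $s<1-\frac2{k-1}$. Let $u$ be the solution with data
$\vec u_0+\vec\phi$. For $x_0\in D$, the function
$\wt u(t,x)=A^{-1}u(t/\ld,\,rx_0+x/\ld)$ solves
\[
\Box\wt u+A^{-k}P(A\wt u)=0.
\]
Its data tend to $(\varphi(x_0),0)$ in $C^1(\{|x|\le\tau\})$, uniformly in
$x_0\in D$ and $\vec u_0\in\K$. Moreover $A^{-k}P(Ab)\to b^k$ locally
uniformly in $b$.

Apply Poisson's formula and Gronwall's inequality to
$\wt u-\Theta(\cdot,x_0)$ in the cone $|x|\le\tau-t$. We obtain
$A^{-1}u(\tau/\ld,rx_0)\to\Theta(\tau,x_0)$, with the same uniformity. By
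scaling and Fatou's lemma,
\[
\liminf_{A\to\infty}\inf_{\vec u_0\in\K}\|u(\tau/\ld)\|_{H^s}
\gtrsim\eta\,[\Theta(\tau)]_{H^s(D)}.
\]
It remains to choose first $\eta$ small, then $\tau$ large, and then $A$
large. This completes the proof of Proposition~\ref{PROP:NI}.

\section{Arbitrary limits and norm inflation for the Wick ordered NLW}
\label{SEC:Wick}

For $m\in\N$, set
\[
P_m(u)=u+H_k(u;\sigma_{1/m}),\qquad
\K_m=\big\{\rho_{1/m}*\vec g:\|\vec g\|_{\HH^{-1}}\le m\big\}.
\]
The set $\K_m$ is bounded in $C^\infty(\T^2)^2$ and compact in $\HH^1$. Almost
surely,
\begin{equation}\label{inK}
\rho_{1/m}*\vec u_0^{\,\omega}\in\K_m\qquad\text{for all large }m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{THM:flex}]
Consider the finite linear combinations, with rational coefficients, of the
functions $t^l\cos(n\cdot x)$ and $t^l\sin(n\cdot x)$, where $l\ge2$ and
$n\in\Z^2$. For every $s$, they are dense in $\{V\in X^s:\vec V(0)=0\}$. Let
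$\{V_m\}$ be a list in which each of them occurs infinitely often.

Fix $m$ and put $r_m=s_k-\frac1m$. Given $\vec\psi\in\K_m$,
Theorem~\ref{THM:dense} provides a smooth solution $u$ of $\Box u+P_m(u)=0$
with
\begin{equation}\label{hit}
\|u-S(t)\vec\psi-V_m\|_{X^{r_m}([-m,m])}<\tfrac1m.
\end{equation}
The smooth pair $\vec\phi=\vec u(0)-\vec\psi$ then satisfies
$\|\vec\phi\|_{\HH^{r_m}}<\frac1m$. Keep $\vec\phi$ fixed and let $\vec\psi$
vary. By continuous dependence, the solution with data $\vec\psi+\vec\phi$
satisfies \eqref{hit} for all $\vec\psi$ in an open subset of $\HH^1$. By
compactness, there is a finite set $\mathcal F_m$ of such perturbations such
that, for every $\vec\psi\in\K_m$, \eqref{hit} holds for some
$\vec\phi\in\mathcal F_m$.

Let $(\dl_j,\vec\phi_j)$ list the pairs $(\frac1m,\vec\phi)$,
$\vec\phi\in\mathcal F_m$, in order of increasing $m$. This sequence is
deterministic, and it is an $\HH^s$-regularization for all $s<s_k$. If
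\eqref{inK} holds, then for each large $m$ there is an index $j(m)$ in the
$m$th block with
\[
\|v_{j(m)}-V_m\|_{X^{r_m}([-m,m])}<\tfrac1m.
\]
Every $V$ as in (i) is the limit in $X^s$ of a subsequence of $\{V_m\}$. This
proves (i). Almost surely, $z_\dl\to z$ in $X^s$ for all $s<0$, so (ii)
follows by taking $V=U-z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:NI}]
Let $C_j=\sup\{\|S(t)\vec\psi\|_{H^1}:t\in\R,\ \vec\psi\in\K_j\}$. Take
$\dl_j=\frac1j$, and let $\vec\phi_j$ be given by Proposition~\ref{PROP:NI}
with $P=P_j$, $\K=\K_j$, and $\eps=(j+C_j)^{-1}$. If \eqref{inK} holds, then
$\|v_j\|_{C([0,1/j];H^s)}>j$ for all large $j$. When $s<s_k$, the same lower
bound holds for $\sup_{0\le t\le1/j}|\ft v_j(t,0)|$.
\end{proof}

\end{document}
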